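\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Semialgebraic Choice and Nash Equilibria]
{Semialgebraic Choice and the\\ Weihrauch Degree of Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\AA{{\mathcal A}}
\def\KK{{\mathcal K}}
\def\IN{{\mathbb N}}
\def\IZ{{\mathbb Z}}
\def\IQ{{\mathbb Q}}
\def\IR{{\mathbb R}}
\def\TO{\Longrightarrow}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\def\dH{d_{\mathrm H}}
\def\C{{\mathsf C}}
\def\PC{{\mathsf{PC}}}
\def\T{{\mathsf T}}
\def\AoUC{{\mathsf{AoUC}}}
\def\rDiv{{\mathsf{rDiv}}}
\def\Nash{{\mathsf{Nash}}}
\def\BMRoot{{\mathsf{BMRoot}}}
\def\BPIneq{{\mathsf{BPIneq}}}
\def\RCF{{\mathrm{RCF}}}
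\def\leqW{\leq_{\mathrm W}}
\def\nleqW{\not\leq_{\mathrm W}}
\def\equivW{\equiv_{\mathrm W}}
\def\lW{<_{\mathrm W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We determine the Weihrauch degree of Nash's theorem. Finding an equilibrium of a
finite game with real payoffs and any number of players is equivalent to finitely
many parallel robust divisions, and hence to the two-player case. This settles a
problem left open by Crook and Pauly. The same degree is obtained for bounded
systems of polynomial inequalities. Both results are instances of a general
collapse: a semialgebraic problem with a $d$--dimensional domain is reducible to
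weak K\H{o}nig's lemma if and only if it is reducible to $d$ parallel robust
divisions. The number $d$ is optimal, and the condition is decidable. The
reductions use the method by which Brattka and Gherardi made compact choice
independent of its premise. We totalize the problem on each stratum of its domain
separately and combine the answers by computable multi-valued retractions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Many existence theorems of game theory and linear algebra have, for each fixed
size of the input, the form
\[(\forall x\in\IR^n)\,(x\in D\TO(\exists y\in\IR^m)\;(x,y)\in\Gamma)\]
with semialgebraic sets $D$ and $\Gamma$. A prominent example is Nash's
theorem~\cite{Nas51}, where $x$ lists the payoffs of a finite game and $y$ is a
mixed equilibrium. In general $y$ cannot be computed from $x$, and Weihrauch
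reducibility $\leqW$ measures how far the task is from being computable
(see~\cite{BGP21} for a survey).

A basic obstacle is {\em robust division}: given $0\leq a\leq b$, find
$t\in[0,1]$ with $bt=a$. This problem is equivalent to {\em all-or-unique choice}
$\AoUC$. Finitely many independent divisions are captured by the degree
$\AoUC^*$. If later divisions may depend on the results of earlier ones, then one
obtains the degree $\AoUC^\diamond$. Kihara and Pauly~\cite{KP16} proved that
these degrees differ:
\[\AoUC^*\lW\AoUC^\diamond\leqW\C_{2^\IN}.\]
Here $\C_{2^\IN}$ is choice on Cantor space, which is equivalent to weak
K\H{o}nig's lemma.

In 2010 Pauly~\cite{Pau10} classified the equilibrium problem for two players as
$\Nash_2\equivW\AoUC^*$. For the problem $\Nash$ with any number of players,
Crook and Pauly~\cite{CP24} used cylindrical algebraic decomposition to obtain
\[\AoUC^*\leqW\Nash\leqW\AoUC^\diamond.\]
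They expected the lower bound to be the exact degree and left this
open.\footnote{The abstract of the preprint version arXiv:0907.1482
of~\cite{Pau10} asserts that its results extend to $n$ players. That paper
formally treats only two players, and \cite{CP24} records the general case as
open.} The difficulty is that eliminating one variable after the other leads to
divisions that depend on each other. By the theorem of Kihara and Pauly there is
no general way to remove such dependencies.

We show that for semialgebraic problems they can always be removed. Our main
results are the following (see also Table~\ref{tab:results}).

\begin{enumerate}
\item $\Nash\equivW\AoUC^*$ (Theorem~\ref{thm:Nash}). The problems $\BMRoot$ and
$\BPIneq$ of solving a polynomial equation and a system of polynomial inequalities
in the unit cube have the same degree (Theorem~\ref{thm:systems}).
\item For every semialgebraic problem $f$ with a domain of dimension $d$,
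\[f\leqW\C_{2^\IN}\iff f\leqW\AoUC^d.\]
This condition can be decided from a formula that defines $f$
(Theorem~\ref{thm:collapse}), and the exponent $d$ cannot be lowered
(Proposition~\ref{prop:optimal}).
\item Pauly asked whether a natural problem, for instance from linear algebra,
has degree $\AoUC^\diamond$ \cite[Open Question~14]{Pau20}. No computable family
of semialgebraic problems has this degree (Corollary~\ref{cor:gap}).
\end{enumerate}

\begin{table}[htb]
\begin{center}
\begin{tabular}{lll}
problem & earlier upper bound & this article\\\hline
$\Nash$ & $\AoUC^\diamond$ \cite{CP24} & $\equivW\AoUC^*$\\
$\Nash_k$ for $k\geq3$ players & $\AoUC^\diamond$ \cite{CP24} & $\equivW\AoUC^*$\\
$\BMRoot$, $\BPIneq$ & $\AoUC^\diamond$ \cite{CP24} & $\equivW\AoUC^*$\\[0.2cm]
\end{tabular}
\end{center}
\caption{Equilibria and polynomial systems in the Weihrauch lattice}
\label{tab:results}
\end{table}

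The method comes from the work of Brattka and Gherardi on the completion of
choice~\cite{BG21}. They showed that compact choice can be made independent of
its premise with the help of a computable multi-valued retraction. The retraction
follows a name as long as it is consistent with the premise, and otherwise retains
the last consistent approximation. We apply this idea to several premises at
once. The domain of a semialgebraic problem with compact solution sets $F(x)$
splits into layers $0,\dots,d$, and $F(x)$ is computable in the Hausdorff metric
under the premise that $x$ lies in layer $i$. We totalize each of these
computations, so that it yields a non-empty compact set $A_i$ for {\em every} $x$.
If $x$ actually lies in layer $j$, then
\[A_j=F(x)\quad\mbox{and}\quad A_i\supseteq F(x)\mbox{ for }i<j,\]
while $A_i$ is arbitrary for $i>j$. Each $A_i$ with $i\geq1$ costs one robust
division, and these divisions are independent. Retracting any point successively
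onto $A_d,A_{d-1},\dots,A_0$ then yields a point of $F(x)$, although $j$ is never
determined.

The other ingredients have the following origins.

\begin{enumerate}
\item[(a)] Kihara and Pauly~\cite{KP16} observed that all-or-unique choice on any
computably compact computable Polish space reduces to $\AoUC$.
Proposition~\ref{prop:open} is a version of this observation. Crook and
Pauly~\cite{CP24} proved that $\AoUC^*$ suffices for roots of univariate
polynomials.
\item[(b)] Generic continuity of semialgebraic correspondences
(Lemma~\ref{lem:generic}) is known, see Daniilidis and Pang~\cite{DP11} and, in
game theory, Blume and Zame~\cite{BZ94}.
\item[(c)] The connection between $\C_{2^\IN}$ and compact-valued selectors
(Lemma~\ref{lem:selector}) is due to Brattka and Gherardi~\cite{BG11}.
\item[(d)] The tools of section~\ref{sec:convex} are standard in the model theory
of convex valuations, see Cherlin and Dickmann~\cite{CD83} and van den Dries and
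Lewenberg~\cite{DL95}.
\end{enumerate}
We include proofs of the versions of (a)--(d) that we use.

Section~\ref{sec:AoUC} fixes notation. In section~\ref{sec:totalization} we show
how to remove open and closed premises, and in section~\ref{sec:layered} we use
this to characterize the cone below $\AoUC^d$. Section~\ref{sec:semialgebraic}
provides the layers for semialgebraic problems. This already suffices for the
classification of Nash equilibria in section~\ref{sec:Nash}. After some
preparation on ordered fields in section~\ref{sec:convex}, we prove in
section~\ref{sec:selectors} that compact selectors can be chosen semialgebraic.
The general collapse follows in section~\ref{sec:nondeterminism}.

\section{All-or-Unique Choice}
\label{sec:AoUC}

We use the terminology of~\cite{BGP21}. A {\em problem} is a partial multi-valued
map $f:\In X\mto Y$ between represented spaces. The reduction $f\leqW g$ holds if
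there are computable $H,K:\In\IN^\IN\to\IN^\IN$ with the following property: for
each name $p$ of a point $x\in\dom(f)$ the value $K(p)$ names a point
$z\in\dom(g)$, and $H\langle p,q\rangle$ names a point of $f(x)$ for each name $q$
of a point of $g(z)$. We write $f^d$ for $d$ parallel instances of $f$, where
$f^0$ is the identity, and $f^*:=\bigsqcup_{d\in\IN}f^d$. A subset $U$ of a
represented space is {\em c.e.\ open} if $x\in U$ is semi-decidable from a name of
$x$. Subsets carry the restricted representation.

The space $\AA_-(X)$ consists of the closed subsets of a computable metric space
$X$, each named by a list of rational open balls whose union is its complement.
Choice $\C_X$ asks for a point of a given non-empty $A\in\AA_-(X)$. The
restriction of $\C_{2^\IN}$ to sets of positive measure is $\PC_{2^\IN}$. The
problems below $\C_{2^\IN}$ and $\PC_{2^\IN}$ are the non-deterministically
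computable and the Las Vegas computable ones, respectively~\cite{BBP12,BGH15}.

\begin{definition}[All-or-unique choice and robust division]
By $\AoUC$ we denote the restriction of $\C_{[0,1]}$ to the singletons and the set
$[0,1]$. For $0\leq a\leq b$ we let $\rDiv(a,b):=\{t\in[0,1]:bt=a\}$.
\end{definition}

We need the following known results. Nothing else about $\AoUC^\diamond$ will be
used.

\begin{fact}[Robust division]
\label{fact:AoUC}\
\begin{enumerate}
\item $\rDiv\equivW\AoUC$ \cite[Proposition~8]{KP16}.
\item $\Nash_2\equivW\AoUC^*$ \cite{Pau10}.
\item $\AoUC^*\lW\AoUC^\diamond$ \cite{KP16}, and
$\AoUC^\diamond\leqW\C_{2^\IN}$ \cite{KP16,BBP12}.
\item $\AoUC^d\leqW\PC_{2^\IN}\leqW\C_{2^\IN}$ for all $d\in\IN$ \cite{BGH15}.
\end{enumerate}
\end{fact}

Throughout, $Q:=[0,1]^m$ and $|\cdot|$ is the maximum norm. By $\KK(Q)$ we denote
the space of non-empty compact subsets of $Q$ with the Hausdorff metric
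\[\dH(A,B)=\max_{y\in Q}|\dist(y,A)-\dist(y,B)|.\]
A name of $A\in\KK(Q)$ is a sequence of non-empty finite sets $E_k$ of rational
points of $Q$ with $\dH(E_k,A)\leq2^{-k}$. The maps $\dist$ and $\dH$ are
computable. In both $Q$ and $\KK(Q)$ we can compute the limit of a sequence whose
$k$--th step has length at most $c\cdot2^{-k}$ for a known constant $c$. For
$A\in\AA_-(Q)$ it is semi-decidable whether $A$ is covered by finitely many given
rational open balls. All constructions below are uniform in $m$.

\section{Retractions and Totalization}
\label{sec:totalization}

The {\em totalization} $\T g:X\mto Y$ of a problem $g:\In X\mto Y$ agrees with $g$
on $\dom(g)$ and accepts every point of $Y$ as a solution elsewhere~\cite{BG21}.
The proofs in this section follow the pattern of \cite[Proposition~6.1]{BG21}: a
sequence of approximations is made constant as soon as the underlying premise is
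seen to fail. We start with the premise $y\in A$.

\begin{lemma}[Uniform retraction]
\label{lem:retraction}
The following problem is computable:
\[\ret:\KK(Q)\times Q\mto Q,\ (A,y)\mapsto\left\{\begin{array}{ll}
\{y\} & \mbox{if $y\in A$}\\
A & \mbox{otherwise}
\end{array}\right..\]
\end{lemma}
\begin{proof}
Given a rational $\varepsilon>\dist(y,A)$, we can compute some $a\in A$ with
$|a-y|\leq2\varepsilon$. To this end we let $z_0:=y$, search successively for
rational $z_{l+1}\in Q$ with $|z_{l+1}-z_l|<2^{-l}\varepsilon$ and
$\dist(z_{l+1},A)<2^{-l-1}\varepsilon$, and take the limit.

In particular, we can compute some $a_0\in A$. At stage $k\geq1$ we test
$\dist(y,A)<2^{-k}$ and $\dist(y,A)>0$ in parallel. At least one test succeeds. If
the former succeeds first, then we compute $a_k\in A$ with
$|a_k-y|\leq2^{-k+1}$. Otherwise we let $a_l:=a_{k-1}$ for all $l\geq k$. We
obtain $|a_k-a_{k-1}|\leq6\cdot2^{-k}$ for all $k\geq1$, so the limit can be
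computed, and it lies in $A$. If $y\in A$, then the second test never succeeds and
the limit is $y$.
\end{proof}

The same pattern shows that $\KK(Q)$ has a total representation on Cantor space
(compare \cite[Proposition~2.8]{BG21}).

\begin{lemma}[Total codes]
\label{lem:codes}
There is a total computable $\delta:2^\IN\to\KK(Q)$ such that from $A\in\KK(Q)$
one can compute some $q$ with $\delta(q)=A$.
\end{lemma}
\begin{proof}
We read the consecutive blocks of $q\in2^\IN$ as subsets $E_k$ of the finite grids
$Q\cap2^{-k}\IZ^m$. We call $k$ {\em faulty} if $E_k=\emptyset$, or if $k>0$,
$E_{k-1}\not=\emptyset\not=E_k$ and $\dH(E_{k-1},E_k)>3\cdot2^{-k}$. If $k$ is the
least faulty index, then we replace all $E_l$ with $l\geq k$ by $E_{k-1}$, where
$E_{-1}:=\{0\}$. We let $\delta(q)$ be the limit of the resulting sequence. Given
$A$, we can search for non-empty subsets $E_k$ of the grids with
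$\dH(E_k,A)<2^{-k}$. The corresponding $q$ has no faulty index and satisfies
$\delta(q)=A$.
\end{proof}

An open premise can now be removed at the cost of one robust division.

\begin{proposition}[Open premises]
\label{prop:open}
If $g:\In X\mto\KK(Q)$ is computable and $\dom(g)$ is c.e.\ open, then
$\T g\leqW\AoUC$.
\end{proposition}
\begin{proof}
Let $\gamma:2^\IN\to C$ be the usual computable homeomorphism onto the middle-third
Cantor set $C$, which is a computable point of $\KK([0,1])$. Given $x\in X$, we
describe the set $[0,1]$ until $x\in\dom(g)$ is confirmed. If this happens, then
we compute some $q$ with $\delta(q)\in g(x)$ by Lemma~\ref{lem:codes} and
enumerate the complement of $\{\gamma(q)\}$. In either case we obtain an instance
of $\AoUC$. Given a solution $t$, we compute $t'\in\ret(C,t)$ and output
$\delta\gamma^{-1}(t')$. This is always a point of $\KK(Q)$. If $x\in\dom(g)$,
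then $t'=t=\gamma(q)$ and the output lies in $g(x)$.
\end{proof}

A closed premise can be removed without any oracle. It is essential for us that
the output is still under control when the premise fails.

\begin{proposition}[Closed premises]
\label{prop:closed}
Let $F:X\to\AA_-(Q)$ be computable with non-empty values and let $V\In X$ be c.e.\
open. Suppose that $F|_{X\setminus V}$ is computable as a map into $\KK(Q)$. Then
the following problem is computable:
\[g:X\mto\KK(Q),\ x\mapsto\left\{\begin{array}{ll}
\{F(x)\} & \mbox{if $x\not\in V$}\\
\{A:F(x)\In A\} & \mbox{if $x\in V$}
\end{array}\right..\]
\end{proposition}
\begin{proof}
Given a name of $x\in X$, we run the machine for $F|_{X\setminus V}$ on it and read
its output as a sequence of non-empty finite sets $E_0,E_1,\dots$ of rational
points. For $x\in V$ this sequence can be finite or meaningless. We {\em accept}
$E_k$ once all earlier sets have been accepted and we have verified that
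\begin{enumerate}
\item $\dist(y,E_k)<2^{-k+1}$ for all $y\in F(x)$,
\item $\dH(E_{k-1},E_k)\leq3\cdot2^{-k}$, if $k>0$.
\end{enumerate}
Condition (1) is semi-decidable for every $x\in X$, since $F(x)\in\AA_-(Q)$ is
available, and (2) is decidable. When $E_k$ is accepted, we let
\[A_k:=\{y\in Q:\dist(y,E_k)\leq2^{-k+1}\}.\]
In parallel we test $x\in V$. If this test succeeds, then we stop accepting and let
all remaining $A_k$ be equal to the last one defined, or to $Q$ if none has been
defined.

If $x\not\in V$, then every $E_k$ is eventually accepted. Hence we compute an
infinite sequence $(A_k)$ in $\KK(Q)$ for every $x\in X$. For accepted $E_k$ we have
$\dH(A_k,E_k)\leq2^{-k+1}$, so (2) yields $\dH(A_{k-1},A_k)\leq9\cdot2^{-k}$ for
all $k\geq1$. Thus we can compute $A:=\lim_kA_k$. By (1) each $A_k$ contains
$F(x)$, and hence so does $A$. If $x\not\in V$, then $A=\lim_kE_k=F(x)$.
\end{proof}

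\section{Layered Choice}
\label{sec:layered}

We now consider families of closed sets for which negative information is always
available, whereas full information is available only on each of finitely many
layers.

\begin{definition}[Layered maps]
A computable map $F:X\to\AA_-(Q)$ with non-empty values is called
{\em $d$--layered} if there are c.e.\ open sets
\[X=U_0\supseteq U_1\supseteq\dots\supseteq U_d\supseteq U_{d+1}=\emptyset\]
such that $F|_{U_i\setminus U_{i+1}}$ is computable as a map into $\KK(Q)$ for each
$i\leq d$.
\end{definition}

The problem $\C_Q\circ F$ asks for a point of $F(x)$, given $x$.

\begin{theorem}[Layered choice]
\label{thm:layered}
$\C_Q\circ F\leqW\AoUC^d$ holds for every $d$--layered $F$. A reduction can be
computed from $m$, $d$ and programs for $F$, for the sets $U_i$ and for the
restrictions of $F$ to the layers.
\end{theorem}
\begin{proof}
For each $i\leq d$ we apply Proposition~\ref{prop:closed} to the space $U_i$ and
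its c.e.\ open subset $U_{i+1}$. This yields a computable $g_i:\In X\mto\KK(Q)$ with
domain $U_i$. The problem $g_0$ is total, and $\T g_i\leqW\AoUC$ holds for
$i=1,\dots,d$ by Proposition~\ref{prop:open}. The $d$ instances of $\AoUC$ are
computed from the name of $x$ alone. Hence one application of $\AoUC^d$ provides
sets $A_i\in\T g_i(x)$ for all $i\leq d$. With Lemma~\ref{lem:retraction} we compute
\[y_{d+1}:=0\in Q\quad\mbox{and}\quad y_i\in\ret(A_i,y_{i+1})\mbox{ for }i=d,\dots,0,\]
and we output $y_0$. All these computations succeed, as every $A_i$ is a point of
$\KK(Q)$.

Let $j$ be the index with $x\in U_j\setminus U_{j+1}$. Then $A_j=F(x)$, and hence
$y_j\in F(x)$, whatever $y_{j+1}$ is. For $i<j$ we have $x\in U_i$ and hence
$F(x)\In A_i$. So none of the remaining retractions moves the point, and
$y_0=y_j\in F(x)$. All constructions used are uniform in the given programs.
\end{proof}

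Layered maps describe the entire cone below $\AoUC^d$.

\begin{corollary}[Parallel robust divisions]
Let $d\geq1$. A problem $f$ satisfies $f\leqW\AoUC^d$ if and only if
$f\leqW\C_Q\circ F$ for some cube $Q$ and some $d$--layered $F$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:layered} it suffices to show that
$F(B_1,\dots,B_d):=B_1\times\dots\times B_d$ is $d$--layered on $\dom(\AoUC)^d$. Let
$U_i$ consist of the tuples with at least $i$ singletons. This set is c.e.\ open,
since $B\not=[0,1]$ is semi-decidable. On $U_i\setminus U_{i+1}$ we can wait until
$i$ singletons have been identified and compute their elements by compactness. All
other components equal $[0,1]$. This determines the product in $\KK([0,1]^d)$.
\end{proof}

\section{Semialgebraic Problems}
\label{sec:semialgebraic}

By a {\em semialgebraic} set we mean a subset of some $\IR^n$ that is first-order
definable without parameters in the ordered field $\IR$. Allowing real algebraic
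parameters yields the same sets. A problem $f:\In\IR^n\mto\IR^m$ is semialgebraic
if its graph is. We use the following classical results, with
$\dim\emptyset=-1$ (see~\cite{BCR98}). The first is Tarski's theorem, and the third
follows from the triangulation theorem.

\begin{fact}[Semialgebraic sets]
\label{fact:semialgebraic}\
\begin{enumerate}
\item The theory of real closed ordered fields is complete and decidable, and it
has effective quantifier elimination.
\item $\dim\cl(S)=\dim S$ for every semialgebraic $S$.
\item If $S\In Z$ are semialgebraic sets of the same dimension $e\geq0$, then $S$
contains a set that is open in $Z$ and semialgebraically homeomorphic to $\IR^e$.
\item Every semialgebraic function $\IR^e\to\IR$ is continuous on a dense open set.
\end{enumerate}
\end{fact}

The layers will be obtained by repeated application of the next lemma.

\begin{lemma}[Generic continuity]
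\label{lem:generic}
Let $Z\not=\emptyset$ and let $F:Z\mto Q$ be semialgebraic with non-empty compact
values. Then the set $S$ of points at which $F:Z\to\KK(Q)$ is discontinuous is
semialgebraic, and $\dim S<\dim Z$.
\end{lemma}
\begin{proof}
Discontinuity at a point is a first-order property, so $S$ is semialgebraic. Suppose
that $\dim S=\dim Z$ and let $W\In S$ be as in Fact~\ref{fact:semialgebraic}~(3). For
each rational $y\in Q$ the function $x\mapsto\dist(y,F(x))$ is continuous on a dense
open subset of $W$. By the Baire category theorem all these functions are continuous
at some common point $x\in W$. Since distance functions are $1$--Lipschitz in $y$,
the maximum that defines $\dH$ changes by at most $2\varepsilon$ if it is restricted
to a finite rational $\varepsilon$--net of $Q$. Hence $F|_W$ is continuous at $x$. As
$W$ is open in $Z$, this contradicts $x\in S$.
\end{proof}

The solution sets of a problem need not be compact, but it is enough to choose from
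suitable compact subsets of them.

\begin{definition}[Compact selectors]
Let $f:\In\IR^n\mto\IR^m$ have domain $D$. A {\em compact selector} of $f$ is a map
$G:D\mto\IR^m$ such that
\begin{enumerate}
\item $\emptyset\not=G(x)\In f(x)$ for all $x\in D$,
\item the graph of $G$ is closed in $D\times\IR^m$,
\item each point of $D$ has a neighborhood in $D$ on which $G$ is bounded.
\end{enumerate}
\end{definition}

Conditions (2) and (3) together say that $G$ is upper semi-continuous with compact
values.

\begin{proposition}[Semialgebraic choice]
\label{prop:semialgebraic}
Let $f$ have a semialgebraic compact selector $G$, and let $d\in\IN$ satisfy
$d\geq\dim\dom(f)$. Then $f\leqW\AoUC^d$, and a reduction can be computed from $d$
and a formula for $G$.
\end{proposition}
\begin{proof}
Let $D:=\dom(f)$ and let $h:\IR^m\to(0,1)^m$ apply
$t\mapsto\frac{1}{2}+\frac{t}{2+2|t|}$ to each coordinate. This is a semialgebraic
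homeomorphism that is computable in both directions. Hence it suffices to find a
point of $F(x):=h(G(x))$. Since $G$ is locally bounded, the graph of $F$ is closed in
$D\times Q$. We show that $F$ is $d$--layered.

Given $x\in D$, we enumerate all rational open balls $B'$ for which there is a
rational open ball $B\ni x$ such that $B\times B'$ is disjoint from the graph of $F$.
Disjointness is decidable by Tarski's theorem, and these balls exhaust
$Q\setminus F(x)$. Thus $F:D\to\AA_-(Q)$ is computable.

Let $Z_d:=D$. For $i=d,\dots,0$ let $S_i$ be the set of points of discontinuity of
$F|_{Z_i}:Z_i\to\KK(Q)$, and let $Z_{i-1}:=D\cap\cl(S_i)$. These sets are
semialgebraic and closed in $D$, and $Z_{i-1}\In Z_i$. Lemma~\ref{lem:generic} and
Fact~\ref{fact:semialgebraic}~(2) imply $\dim Z_i\leq i$, so $Z_{-1}=\emptyset$. We
let $U_i:=D\setminus Z_{i-1}$ for $i=0,\dots,d+1$. A point $x\in D$ lies in $U_i$ if
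and only if it lies in a rational open ball that is disjoint from $Z_{i-1}$. Hence
$U_i$ is c.e.\ open in $D$.

Given $x\in U_i\setminus U_{i+1}=Z_i\setminus Z_{i-1}$ and $k\in\IN$, we search for
a rational open ball $B\ni x$ and a non-empty finite set $E$ of rational points of
$Q$ such that
\[(\forall x'\in B\cap Z_i)\ \dH(F(x'),E)\leq2^{-k}.\]
This condition is decidable by Tarski's theorem. The search terminates because
$F|_{Z_i}$ is continuous at $x$, and it yields $\dH(F(x),E)\leq2^{-k}$. So $F$ is
$d$--layered. Formulas for all $Z_i$, and hence all the programs above, can be
computed from $d$ and a formula for $G$. The claim follows from
Theorem~\ref{thm:layered}.
\end{proof}

\section{Nash Equilibria and Polynomial Systems}
\label{sec:Nash}

A finite game is given by its {\em format} $(n_1,\dots,n_k)$, where $n_i\geq1$ is the
number of pure strategies of player $i$, and by real payoffs $u_i(s_1,\dots,s_k)$. A
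{\em mixed profile} $\sigma=(\sigma_1,\dots,\sigma_k)$ consists of probability
vectors $\sigma_i\in[0,1]^{n_i}$, and the $u_i$ extend multilinearly to mixed
profiles. The profile $\sigma$ is an {\em equilibrium} if
\begin{equation}
\label{eq:Nash}
u_i(\sigma)\geq u_i(\sigma_1,\dots,\sigma_{i-1},s,\sigma_{i+1},\dots,\sigma_k)
\end{equation}
holds for each player $i$ and each pure strategy $s$ of this player. The problem
$\Nash$ maps a game to the set of its equilibria, and $\Nash_k$ is its restriction
to $k$ players.

\begin{theorem}[Nash equilibria]
\label{thm:Nash}
$\Nash\equivW\Nash_k\equivW\AoUC^*$ for all $k\geq2$.
\end{theorem}
\begin{proof}
For a fixed format the payoffs range over $\IR^d$ with $d:=kn_1\cdots n_k$. The
conditions~\eqref{eq:Nash} are non-strict polynomial inequalities in the payoffs and
in $\sigma$, and $\sigma$ ranges over a product of simplices. Hence the equilibrium
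correspondence is semialgebraic and bounded, and it has a closed graph. Its values
are non-empty by Nash's theorem~\cite{Nas51}. So it is a compact selector of itself.
A formula for it can be computed from the format, and
Proposition~\ref{prop:semialgebraic} yields $\Nash\leqW\AoUC^*$. Conversely,
$\AoUC^*\leqW\Nash_2\leqW\Nash_k\leqW\Nash$ holds by Fact~\ref{fact:AoUC}~(2), as we
can add players with a single strategy.
\end{proof}

In particular, from any finite game one can compute a single two-player game such
that each of its equilibria, together with the input, computes an equilibrium of the
original game. The upper bound of Crook and Pauly uses two such games, the second of
which depends on an equilibrium of the first~\cite{CP24}. Our reduction makes no
claim about running time.

We next consider two problems from~\cite{CP24}. A real polynomial is given by its
variables, a bound on its degree and its coefficients. Given polynomials
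$P_1,\dots,P_l$ in $m$ variables, $\BPIneq$ asks for $y\in[0,1]^m$ with
$P_i(y)\geq0$ for all $i$. Given one polynomial, $\BMRoot$ asks for a root in
$[0,1]^m$. Both problems are totalized: if there is no such point, then every point
of the cube is accepted.

\begin{theorem}[Polynomial systems]
\label{thm:systems}
$\BMRoot\equivW\BPIneq\equivW\AoUC^*$.
\end{theorem}
\begin{proof}
We fix $l$, $m$ and the degree bounds, and write $x$ for the vector of coefficients.
Let $G(x)$ be the set of points $y\in Q$ that minimize
\[v(x,y):=\max\{0,-P_1(y),\dots,-P_l(y)\}.\]
Since $v$ is continuous and semialgebraic, $G$ has non-empty values and a closed
semialgebraic graph. If the system is solvable in $Q$, then $G(x)$ is its solution
set. Thus $G$ is a compact selector, and Proposition~\ref{prop:semialgebraic} yields
$\BPIneq\leqW\AoUC^*$. The system $P\geq0$, $-P\geq0$ shows $\BMRoot\leqW\BPIneq$.
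The polynomial $\sum_i(b_iy_i-a_i)^2$ shows $\rDiv^*\leqW\BMRoot$, and
Fact~\ref{fact:AoUC}~(1) completes the proof.
\end{proof}

Kihara and Pauly~\cite{KP16} showed that Gaussian elimination can be carried out
with robust divisions. If only rows may be exchanged, then the divisions of the usual
algorithm depend on each other. Independent ones suffice even in this case.

\begin{corollary}[Matrix factorizations]
Each of the following problems on real square matrices $A$ is reducible to $\AoUC^*$.
\begin{enumerate}
\item Find $PA=LU$, where $P$ is a permutation matrix, $L$ is unit lower triangular
with entries in $[-1,1]$, and $U$ is upper triangular.
\item Find $A=SR$, where $S$ is orthogonal and $R$ is upper triangular.
\item Find a singular value decomposition of $A$.
\item For symmetric $A$, find an orthonormal basis of eigenvectors.
\end{enumerate}
\end{corollary}
\begin{proof}
Solutions exist by elementary linear algebra, and for each size the graphs are closed
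and semialgebraic, uniformly in the size. The matrices $P$ and $L$ and all orthogonal
factors range over compact sets of invertible matrices. The remaining factor is a
continuous function of these and of $A$. Hence each problem is a compact selector of
itself, and Proposition~\ref{prop:semialgebraic} applies.
\end{proof}

\section{Convex Subrings}
\label{sec:convex}

In all examples so far a semialgebraic compact selector was at hand. A reduction to
$\C_{2^\IN}$ only provides some compact selector, which need not be semialgebraic. In
order to replace it we will work in non-archimedean fields.

Let $K$ be an ordered field. Subrings always contain $1$. The convex subrings of $K$
form a chain with greatest element $K$. Each convex subring $O$ is a valuation ring
with an ordered residue field, and the residue map satisfies $\res(c)>0$ if and only
if $c>0$ and $1/c\in O$. For $O=K$ the residue map is the identity.

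We call non-zero $c,e\in K$ {\em comparable} if $|c|/N\leq|e|\leq N|c|$ for some
integer $N\geq1$. Comparable elements belong to the same convex subrings. A sum of
pairwise incomparable terms is comparable to its term of largest absolute value, and
in particular it is non-zero.

By $\RCF_r$ we denote the theory of real closed ordered fields $K$ with predicates
for convex subrings
\[O_1\subsetneq\dots\subsetneq O_r\subsetneq O_{r+1}:=K.\]
For $r=1$ the next lemma is due to Cherlin and Dickmann~\cite{CD83}.

\begin{lemma}[Transfer]
\label{lem:transfer}
Any two models of $\RCF_r$ are elementarily equivalent.
\end{lemma}
\begin{proof}
We can assume that the models $K$ and $L$ are $\aleph_1$--saturated. We consider the
isomorphisms $\varphi:k\to k'$ between countable real closed subfields of $K$ and $L$
that preserve membership and non-membership in each $O_j$. The isomorphism between
the fields of real algebraic numbers is one of them. It suffices to show that these
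maps form a back-and-forth system. By symmetry we only need to extend $\varphi$ to
the real closure $k_1$ of $k(a)$ in $K$, for a given $a\in K\setminus k$.

Each $b\in L$ that realizes the image under $\varphi$ of the cut of $a$ over $k$
determines an extension $\psi:k_1\to L$ of $\varphi$ to an embedding of ordered
fields with $\psi(a)=b$. Such a $b$ exists by saturation, and $\psi$ preserves
comparability. If each non-zero element of $k_1$ is comparable to an element of $k$,
then $\psi$ is as required.

Otherwise we can assume, after changing the generator, that $a$ is positive and
comparable to no element of $k$. Since positive elements of $k$ have roots in $k$,
non-zero monomials $ea^i$ with $e\in k$ and different $i$ are incomparable. So each
non-zero element of $k(a)$ is comparable to some $ea^i$ with $i\in\IZ$. A non-zero
$c\in k_1$ satisfies a polynomial equation over $k(a)$, two terms of which must be
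comparable. Hence $c$ is comparable to $ea^q$ for some positive $e\in k$ and
$q\in\IQ$. It remains to choose $b$ such that $\psi$ is correct on these elements.

For $c>0$ let $\ell(c)$ be the least $j\leq r+1$ with $c,1/c\in O_j$. Then $\varphi$
preserves $\ell$, and
\begin{equation}
\label{eq:level}
\ell(cc')=\max\{\ell(c),\ell(c')\}\quad\mbox{for }c,c'\geq1.
\end{equation}
For $q\not=0$ we have $ea^q=(a/e^{-1/q})^q$, and $c^q\in O_j$ holds if and only if
$c^q\leq1$ or $\ell(c)\leq j$. Thus it suffices to find $b>0$ such that for all
positive $e\in k$
\begin{itemize}
\item $b$ lies strictly on the same side of $\varphi(e)$ as $a$ does of $e$,
\item $\ell(b/\varphi(e))=\ell(a/e)$.
\end{itemize}
By saturation we only have to satisfy these conditions for $e$ in a non-empty finite
set. By~\eqref{eq:level} only its greatest element $e^-<a$ and its least element
$e^+>a$ matter, one of which may be missing. Let $i:=\ell(a/e^-)$ and
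$j:=\ell(e^+/a)$. For $1\leq l\leq r+1$ we choose $w_l>1$ in $L$ with $\ell(w_l)=l$,
and we let
\[b:=\left\{\begin{array}{ll}
\varphi(e^-)\,w_i & \mbox{if $e^+$ is missing or $i<j$}\\
\varphi(e^+)/w_j & \mbox{if $e^-$ is missing or $j<i$}\\
\sqrt{\varphi(e^-)\varphi(e^+)} & \mbox{if $i=j$}
\end{array}\right..\]
If one of $e^-,e^+$ is missing, then the conditions clearly hold. Otherwise they
follow from~\eqref{eq:level} and $\ell(\varphi(e^+)/\varphi(e^-))=\max\{i,j\}$.
\end{proof}

We will use two kinds of models of $\RCF_r$. The first kind is small.

\begin{lemma}[Finite rank]
\label{lem:rank}
An ordered field of transcendence degree at most $n$ over $\IQ$ has at most $n$
proper convex subrings.
\end{lemma}
\begin{proof}
Let $O_1\subsetneq\dots\subsetneq O_{r+1}$ be convex subrings and let
$t_j\in O_{j+1}\setminus O_j$ be positive. Then $t_j$ exceeds every element of
$\IZ[t_1,\dots,t_{j-1}]\In O_j$. So distinct monomials in $t_1,\dots,t_r$ are
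incomparable, and $t_1,\dots,t_r$ are algebraically independent.
\end{proof}

The second kind is adapted to an arbitrary set of real tuples.

\begin{lemma}[Towers]
\label{lem:towers}
Let $R_0$ be the ordered field $\IR$ with a predicate for an arbitrary subset of
$\IR^l$, and let $r\in\IN$. There is an elementary chain
$R_0\prec R_1\prec\dots\prec R_r$ such that for all $j<r$:
\begin{enumerate}
\item some element of $R_{j+1}$ exceeds all elements of $R_j$,
\item each $c$ in the convex hull $O_{j+1}$ of $R_j$ in $R_r$ has a standard part
$\st_j(c)\in R_j$, which means that $|c-\st_j(c)|<\varepsilon$ for all positive
$\varepsilon\in R_j$.
\end{enumerate}
In particular, $(R_r,O_1,\dots,O_r)$ is a model of $\RCF_r$, and $\st_j$ identifies
the residue field of $O_{j+1}$ with $R_j$.
\end{lemma}
\begin{proof}
For $r=0$ there is nothing to prove. Given a chain for $r$, we expand $R_r$ by
predicates for all $R_j$ and take a non-principal ultrapower over $\IN$. This yields
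a chain $R_0^*\In\dots\In R_r^*$. It is elementary and satisfies (1) and (2), because
these properties are expressed by sets of first-order sentences in the expanded
language. Then $R_0\prec R_0^*\prec\dots\prec R_r^*$ is a chain for $r+1$. Indeed,
$R_0^*$ has infinite elements, and standard parts in $\IR$ exist by Dedekind
completeness. The final statement follows from (1) and from the fact that
$\st_j:O_{j+1}\to R_j$ is an order-preserving surjective ring homomorphism.
\end{proof}

\section{Compact Selectors}
\label{sec:selectors}

In this section we fix a semialgebraic problem $f:\In\IR^n\mto\IR^m$ and
quantifier-free formulas for its domain $D$ and its graph $\Gamma$. These formulas
can be read in any ordered field. Let $O$ be a convex subring of an ordered field
$K$. We call $(x,y)\in K^n\times K^m$ {\em $O$--correct} if
\[\big(x\in O^n\mbox{ and }\res(x)\in D\big)\TO
  \big(y\in O^m\mbox{ and }\res(x,y)\in\Gamma\big).\]
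For an integer polynomial $P$ and a tuple $z$ from $O$ we have $P(\res(z))>0$ if and
only if $P(z)>0$ and $1/P(z)\in O$. This has two consequences. Firstly,
$O$--correctness is first-order definable in $(K,O)$. Secondly, a pair from a
subfield $k\In K$ is $O$--correct if and only if it is $(O\cap k)$--correct. We
consider the following sentences in the language of $\RCF_r$:
\[\theta_r:\quad(\forall x\in D)(\exists y)\ \bigwedge_{j=1}^{r+1}
  \mbox{$(x,y)$ is $O_j$--correct}.\]
Informally, $\theta_r$ asks for one answer that is correct at $r+1$ scales of
precision simultaneously.

\begin{theorem}[Semialgebraic selectors]
\label{thm:selectors}
The following are equivalent:
\begin{enumerate}
\item $f$ has a compact selector.
\item $\theta_r$ holds in all models of $\RCF_r$, for each $r\leq n$.
\item $f$ has a semialgebraic compact selector.
\end{enumerate}
\end{theorem}
\begin{proof}
``(1)$\TO$(2)'' Let $G\In\Gamma$ be the graph of a compact selector. We apply
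Lemma~\ref{lem:towers} with a predicate for $G$. By Lemma~\ref{lem:transfer} it
suffices to verify $\theta_r$ in the resulting model. Let $x\in R_r^n$ lie in $D$. By
elementarity there is $y$ with $(x,y)\in G\In\Gamma$, and this pair is
$O_{r+1}$--correct.

Let $j<r$, and suppose that $x\in O_{j+1}^n$ and $a:=\st_j(x)\in D$. Local
boundedness of the selector is a first-order property, so it holds in $R_j$. Hence
there are positive $\varepsilon,N\in R_j$ such that $(x',y')\in G$ and
$|x'-a|<\varepsilon$ imply $|y'|\leq N$. This implication remains true in $R_r$, and
it yields $y\in O_{j+1}^m$. Let $b:=\st_j(y)$. Closedness of the graph also holds in
$R_j$. So if $(a,b)\not\in G$, then $G$ misses a ball around $(a,b)$ with a positive
radius from $R_j$. This again remains true in $R_r$, where that ball contains
$(x,y)\in G$. Hence $(a,b)\in G\In\Gamma$, and $(x,y)$ is $O_{j+1}$--correct.

``(2)$\TO$(3)'' We call a semialgebraic set $S\In D$ {\em good} if there is a
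semialgebraic function $s:\IR^n\to\IR^m$ with the following property: whenever a
sequence $(x_i)$ in $S$ converges to a point $a\in D$, the sequence $(s(x_i))$ is
bounded and all its cluster points lie in $f(a)$. Suppose that finitely many good
sets cover $D$. Then the closure in $D\times\IR^m$ of the union of the graphs of the
corresponding restrictions $s|_S$ is the graph of a semialgebraic compact selector.

So let us assume that there is no such cover. By the compactness theorem of
first-order logic, some real closed field $K$ contains a tuple $x\in D$ that lies in
no good set. Here semialgebraic sets are read in $K$ via their defining formulas. By
quantifier elimination we can assume that $K$ is the real closure of $\IQ(x)$. By
Lemma~\ref{lem:rank} the field $K$ with all its proper convex subrings is a model of
$\RCF_r$ for some $r\leq n$. Hence (2) yields $y\in K^m$ such that
\begin{equation}
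\label{eq:correct}
\mbox{$(x,y)$ is $O$--correct for every convex subring $O$ of $K$.}
\end{equation}
Each coordinate of $y$ is a root of a non-zero polynomial over $\IZ[x]$, and hence it
is definable from $x$ by its position among the roots. Thus $y=s(x)$ for some
semialgebraic function $s:\IR^n\to\IR^m$, read in $K$.

Let $\Sigma$ be the collection of all semialgebraic $S\In D$ that contain $x$. No
$S\in\Sigma$ is good. So each $S\in\Sigma$ contains a sequence $(x_i)$ with a limit
$a\in D$ such that either $|s(x_i)|\to\infty$ or $s(x_i)\to b\not\in f(a)$. We
consider a non-principal ultrapower of $\IR$ over $\IN$ with its ring $O$ of finite
elements, whose residue field is $\IR$. There the class $x'$ of the sequence lies in
$S$, and $(x',s(x'))$ is not $O$--correct.

Since $\Sigma$ is closed under finite intersections, the compactness theorem yields a
real closed field $L$, a convex subring $O\In L$ and a tuple $x'\in L^n$ that lies in
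all $S\in\Sigma$, such that $(x',s(x'))$ is not $O$--correct. The tuples $x$ and $x'$
satisfy the same formulas of ordered fields. Hence $x\mapsto x'$ extends to an
embedding $K\to L$ of ordered fields. By quantifier elimination it maps $y=s(x)$ to
$s(x')$. If we identify $K$ with its image, then $(x,y)$ is not $(O\cap K)$--correct.
This contradicts~\eqref{eq:correct}.

``(3)$\TO$(1)'' is obvious.
\end{proof}

\section{Non-Deterministic Computability}
\label{sec:nondeterminism}

We can now determine which semialgebraic problems lie below choice on Cantor space.
We need one direction of a characterization from~\cite{BG11}.

\begin{lemma}[Selectors from reductions]
\label{lem:selector}
Every problem $f:\In\IR^n\mto\IR^m$ with $f\leqW\C_{2^\IN}$ has a compact selector.
\end{lemma}
\begin{proof}
We name $x\in\IR^n$ by the sequences $p$ in $\IZ^n$ with
$|x-2^{-k}p(k)|\leq2^{-k}$ for all $k$. This representation $\rho$ is equivalent to
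the usual one, and preimages of compact sets under $\rho$ are compact. Let
$D:=\dom(f)$. A reduction assigns to each $p\in\rho^{-1}(D)$ a non-empty set
$A_p\in\AA_-(2^\IN)$. The set $R:=\{(p,q):q\in A_p\}$ is closed in
$\rho^{-1}(D)\times2^\IN$, and the outer reduction function induces a continuous
$h:R\to\IR^m$ with $h(p,q)\in f(\rho(p))$. We let
\[G(x):=\{h(p,q):(p,q)\in R\mbox{ and }\rho(p)=x\}.\]
Then $\emptyset\not=G(x)\In f(x)$ for $x\in D$. Let $x_i\to x$ in $D$ and let
$y_i=h(p_i,q_i)$ with $\rho(p_i)=x_i$. The preimage of $\{x\}\cup\{x_i:i\in\IN\}$
under $\rho$ is a compact subset of $\rho^{-1}(D)$. Hence a subsequence of
$(p_i,q_i)$ converges to some $(p,q)\in R$ with $\rho(p)=x$, and the corresponding
subsequence of $(y_i)$ converges to $h(p,q)\in G(x)$. This shows that $G$ is locally
bounded and has a closed graph in $D\times\IR^m$.
\end{proof}

\begin{theorem}[Collapse]
\label{thm:collapse}
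Let $f$ be a semialgebraic problem whose domain has dimension $d\geq0$. The following
are equivalent:
\begin{enumerate}
\item $f$ is non-deterministically computable, i.e., $f\leqW\C_{2^\IN}$.
\item $f$ has a compact selector.
\item $f\leqW\AoUC^d$.
\item $f$ is Las Vegas computable, i.e., $f\leqW\PC_{2^\IN}$.
\end{enumerate}
Given a formula for $f$, it is decidable whether these conditions hold.
\end{theorem}
\begin{proof}
``(1)$\TO$(2)'' is Lemma~\ref{lem:selector}, ``(2)$\TO$(3)'' follows from
Theorem~\ref{thm:selectors} and Proposition~\ref{prop:semialgebraic}, and
``(3)$\TO$(4)$\TO$(1)'' holds by Fact~\ref{fact:AoUC}~(4). The theories $\RCF_r$ are
consistent and complete by Lemmas~\ref{lem:towers} and~\ref{lem:transfer}, and they
are computably axiomatized uniformly in $r$. Hence they are uniformly decidable. The
sentences $\theta_r$ can be computed from a formula for $f$, so condition (2) of
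Theorem~\ref{thm:selectors} is decidable.
\end{proof}

The dimension is the best possible general bound on the number of divisions.

\begin{proposition}[Optimality]
\label{prop:optimal}
For each $d\geq1$ there is a semialgebraic $f:\IR^d\mto\{0,1\}^d$ with
$f\leqW\C_{2^\IN}$ and $f\nleqW\AoUC^{d-1}$.
\end{proposition}
\begin{proof}
Let $f(x):=\{y\in\{0,1\}^d:(2y_i-1)x_i\geq0\mbox{ for all }i\}$. This is a compact
selector of itself, so $f\leqW\C_{2^\IN}$. The separation is a standard mind change
argument. Suppose that $f\leqW\AoUC^{d-1}$. We simulate the reduction and answer each
instance of $\AoUC$ by $0$ until it is seen to differ from $[0,1]$. When this
happens, we restart the simulation and from then on answer this instance by its
unique element. There are at most $d$ runs. From each run we read off at most one
guess in $\{0,1\}^d$, and the last run yields a correct guess.

Now we supply a name of $x=0$ whose finite prefixes are consistent with all
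sufficiently close points. When the first guess appears, we move $x_1$ to a small
non-zero value that makes the guess wrong and that is consistent with the prefix read
so far. A second guess has to appear, and we defeat it in the same way with $x_2$.
After $d$ steps we have an input on which the first $d$ guesses are all wrong. This
is a contradiction.
\end{proof}

Problems from linear algebra and game theory usually accept inputs of all finite
sizes. By a {\em semialgebraic family} we mean a coproduct $\bigsqcup_{k\in\IN}f_k$
of semialgebraic problems that are defined by a computable sequence of formulas.

\begin{corollary}[Gap]
\label{cor:gap}
Every semialgebraic family $f$ with $f\leqW\C_{2^\IN}$ satisfies
$f\leqW\AoUC^*\equivW\Nash$. In particular, no semialgebraic family is equivalent to
$\AoUC^\diamond$ or to $\C_{2^\IN}$.
\end{corollary}
\begin{proof}
Each member $f_k:\In\IR^{n_k}\mto\IR^{m_k}$ has a semialgebraic compact selector by
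Lemma~\ref{lem:selector} and Theorem~\ref{thm:selectors}. Whether a given formula
defines a compact selector of $f_k$ is decidable by Tarski's theorem. Hence we can
find such a formula by search, given $k$. Proposition~\ref{prop:semialgebraic} then
yields $f_k\leqW\AoUC^{n_k}$ uniformly in $k$. The remaining statements follow from
Theorem~\ref{thm:Nash} and Fact~\ref{fact:AoUC}~(3).
\end{proof}

Thus Nash's theorem has the greatest degree among the non-deterministically
computable semialgebraic families. Our reduction spends one division per payoff, and
Proposition~\ref{prop:optimal} does not show that games need that many.

\begin{question}
What is the least $d$ such that the restriction of $\Nash$ to games of format
$(n_1,\dots,n_k)$ is reducible to $\AoUC^d$?
\end{question}

\end{document}
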